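\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{color}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mI}{\mathrm{I}}
\newcommand{\mR}{\mathrm{R}}
\newcommand{\mM}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\mathbf{b}}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\dual}{dual}
\DeclareMathOperator{\mir}{mir}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\op}{open}
\DeclareMathOperator{\sk}{sk}
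\DeclareMathOperator{\dec}{dec}

\title{The trinity of duality for all planar hypermaps and all Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang showed that the duality of non-separable planar maps, the involution $h$ on $\beta(1,0)$-trees and the mirror of synchronized Tamari intervals are conjugate under natural bijections. We remove the restrictions on both the maps and the intervals. We extend $h$ to $\beta(1,1)$-trees, where it corresponds to the mirror of arbitrary Tamari intervals, to root reversal of simple triangulations, and to the duality of arbitrary planar hypermaps. In particular, we obtain a bijection between rooted planar hypermaps and modern intervals that turns duality into the mirror, and under which the degrees of all vertices, faces and hyperedges can be read on the interval. We also reduce the involution of Claesson, Kitaev and de Mier (2015) on $\beta(0,1)$-trees to $h$, and prove their conjecture on the number of its fixed points.
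\end{abstract}

\section{Introduction}

Rooted non-separable planar maps, $\beta(1,0)$-trees and synchronized intervals of the Tamari lattice are counted by the same numbers \cite{JS98,FPR17}. Each class has its own involution: planar duality for the maps, the recursively defined involution $h$ of Claesson, Kitaev and Steingr\'imsson \cite{CKS09,CKS13} for the trees, and the mirror image of binary trees for the intervals. Fang \cite{Fan18a} proved that natural bijections turn these involutions into one another. His theorem has a hypothesis on each side. The maps must be non-separable and the intervals synchronized, although every planar map has a dual and every Tamari interval has a mirror.

In this paper we remove both hypotheses. Let $\cA$ be the set of $\beta(1,1)$-trees, $\cI$ the set of all Tamari intervals, $\cH$ the set of rooted planar hypermaps and $\cR$ the set of rooted simple triangulations. We write $\mir$ for the mirror of intervals, $\dual$ for hypermap duality and $\rev$ for the reversal of the root edge of a triangulation. We extend $h$ to $\cA$ and construct size-preserving maps $\mI$, $\mH$, $\mR$ for which the following squares commute (Theorem~\ref{thm:main}).
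\[
\begin{CD}
\cA @>{\mI}>> \cI\\
@V{h}VV @VV{\mir}V\\
\cA @>{\mI}>> \cI
\end{CD}
\qquad\qquad
\begin{CD}
\cA @>{\mH}>> \cH\\
@V{h}VV @VV{\dual}V\\
\cA @>{\mH}>> \cH
\end{CD}
\qquad\qquad
\begin{CD}
\cA @>{\mR}>> \cR\\
@V{h}VV @VV{\rev}V\\
\cA @>{\mR}>> \cR
\end{CD}
\]
The maps $\mI$ and $\mR$ are bijections. The map $\mH$ becomes a bijection when restricted to the trees that correspond to \emph{modern} intervals. On $\beta(1,0)$-trees, $h$ and $\mI$ are the involution and the bijection of \cite{Fan18a}, and $\mR$ gives the angular map of Fang's non-separable map with a diagonal added in each face (Propositions~\ref{prop:compat} and~\ref{prop:h}). We draw three consequences.

\begin{itemize}
\item Rooted planar hypermaps with $n$ darts are in bijection with modern intervals $[S,T]$ of size $n$, with duality sent to the mirror. Vertices, faces and hyperedges correspond respectively to the left branches of $S$, the right branches of $T$, and the connected components (``clusters'') formed by the remaining edges of the two trees. In all three cases degrees become cardinalities (Corollary~\ref{coro:trinity} and Theorem~\ref{thm:degrees}).
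\item \emph{All} rooted planar maps with $n$ edges are in bijection with the Tamari intervals of size $2n$ whose clusters have two elements, again with duality sent to the mirror (Corollary~\ref{coro:maps}).
\item The main application of \cite{Fan18a} concerns the fixed points of $h$. Claesson, Kitaev and de Mier \cite{CKdM15} defined an involution $g$ on $\beta(0,1)$-trees and conjectured that it has $\frac{2^{k-1}}{k+1}\binom{2k}{k}$ fixed points with $n\geq2$ nodes, where $k=\lfloor n/2\rfloor$. We show that $g$ is a recursive application of $h$, and we prove the conjecture (Theorems~\ref{thm:skeleton} and~\ref{thm:fixed}). We know of no earlier proof.
\end{itemize}

Links between Tamari intervals and maps go back to Chapoton \cite{Cha06} and to Bernardi and Bonichon \cite{BB09}, and several later works are close to ours. Fang, Fusy and Nadeau \cite{FFN23} encode all Tamari intervals by bicolored blossoming trees, on which the mirror switches the colors, and they count self-dual intervals in several families, including modern ones. Since these trees also encode simple triangulations \cite{PS06}, our relation between $\mir$ and $\rev$ should be seen as a counterpart of their theorem, stated on the triangulations themselves. We have not determined whether the two bijections coincide. What we add on that side is the extension of $h$ and the compatibility with \cite{Fan18a}. Duchi and Henriet \cite{DH22} read the duality of all planar maps on generalized fighting fish, which are quadrant walks and not Tamari intervals. Fang \cite{Fan21} gave a bijection between bipartite planar maps, that is, hypermaps, and Chapoton's new intervals, which are equivalent to modern ones. It controls the \emph{numbers} of vertices, faces and hyperedges, and he asked what the natural involutions of hypermaps become on intervals. We answer this for duality, using a different bijection that also controls the three full lists of degrees. For another poset, the greedy Tamari order, one list of degrees was recently controlled by Biane and Fang \cite{BF26}.

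As in \cite{Fan18a}, our maps come from parallel recursive decompositions, which are themselves variants of known ones. The point is to root the pieces so that each decomposition commutes with its own dual, in the sense of two identities that we call the \emph{exchange rule}. Identities of this kind already underlie the proofs in \cite{CKS13,CKdM15} that $h$ and $g$ are involutions. We observe that they determine the involution, and that they can be checked directly on maps and on intervals.

Section~\ref{sec:decomp} introduces the four classes and their decompositions. Section~\ref{sec:bij} defines $\mI,\mH,\mR$ and compares them with the bijections of \cite{Fan18a}. The main theorem is proved in Section~\ref{sec:dual}. Section~\ref{sec:g} treats the involution $g$, and Section~\ref{sec:stats} the transfer of degrees.

\section{Recursive decompositions of the four classes} \label{sec:decomp}

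Each class below has a size $|\cdot|$, a unique object $\eps$ of size $0$, and two statistics $\ell$ and $r$ that vanish on $\eps$. A \tdef{triple} $(A,i,B)$ consists of two objects of the class and an integer $1\leq i\leq \ell(B)+1$. To each triple we will associate an object $\Delta(A,i,B)$ such that
\begin{equation}\label{eq:stats}
|\Delta(A,i,B)|=|A|+|B|+1,\qquad \ell(\Delta(A,i,B))=\ell(A)+i,\qquad r(\Delta(A,i,B))=r(B)+1.
\end{equation}
A triple is \tdef{synchronized} if $B=\eps$ or $i\leq\ell(B)$. It is \tdef{modern} if $A=\eps$ or $i=\ell(B)+1$.

\subsection{Description trees}

A \tdef{$\beta(1,1)$-tree} \cite{CS03} is a rooted plane tree in which every non-root node has an integer label between $1$ and $1+s$, where $s$ is the sum of the labels of its children. We omit the customary label of the root, which is determined by the others. Let $\cA$ be the set of these trees. The size of a tree is its number of edges, $\ell$ is the sum of the labels of the children of the root, and $r$ is the number of edges on the \tdef{rightmost path}, which joins the root to the rightmost leaf.

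We use two subsets of $\cA$, both containing the one-node tree $\eps$. The set $\cB$ of \tdef{$\beta(1,0)$-trees} is defined by allowing the maximal label $1+s$ only on leaves. The set $\cD$ is defined by requiring the maximal label on every non-root node that is not a leftmost child. If each node is relabeled by its value of $s$, the elements of $\cD$ become the \tdef{degree trees} of \cite{Fan21}.

Given a triple, let $\Delta(A,i,B)$ be the tree obtained by attaching $B$ to the root of $A$ as a new rightmost subtree, with label $i$ on the root of $B$. Detaching the rightmost subtree gives the following.

\begin{prop}\label{prop:trees}
The operation $\Delta$ satisfies \eqref{eq:stats} and is a bijection from triples to $\cA\setminus\{\eps\}$. The tree $\Delta(A,i,B)$ is in $\cB$ (resp.\ $\cD$) if and only if $A$ and $B$ are in $\cB$ (resp.\ $\cD$) and the triple is synchronized (resp.\ modern).
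\end{prop}

\subsection{Planar hypermaps}

We represent hypermaps as bipartite maps \cite{Wal75}, choosing the colors so that duality exchanges them. Thus a (rooted planar) \tdef{hypermap} is a connected graph embedded in the oriented sphere, possibly with multiple edges, properly colored in black and white, and with a distinguished edge called the root. The edges of this graph are the \tdef{darts} of the hypermap, the black nodes are its \tdef{vertices}, the white nodes its \tdef{faces}, and the regions of the embedding its \tdef{hyperedges}. The degree of a vertex or a face is its number of darts. The degree of a hyperedge is half the length of its boundary. The size is the number of darts. Let $\cH$ be the set of hypermaps up to isomorphism, together with an empty one $\eps$. The involution $\dual$ exchanges the two colors and keeps the root.

The \tdef{angular map} of a rooted planar map $M$ has a black node for each vertex of $M$, a white node for each face, and a dart for each corner. It is rooted at the corner of the root vertex on the left of the root edge. This classical construction \cite{Tut63} identifies rooted planar maps with $n\geq 1$ edges with the hypermaps of size $2n$ whose hyperedges all have degree $2$. On these hypermaps, $\dual$ is the usual duality, rooted as in \cite{Fan18a}.

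A hypermap is determined by its root and by the counterclockwise cyclic orders of the darts around its nodes, which we call its black and white \tdef{cycles}. Let $\bw(H)$ and $\ww(H)$ be the black and the white cycle containing the root of $H$, written as words that start with the root. Both words are empty for $H=\eps$. Let $\ell(H)$ and $r(H)$ be their respective lengths. For $1\leq k\leq\ell(H)$, the \tdef{$k$-th corner} of $H$ is the corner at the black end of the root that follows the $k$-th letter of $\bw(H)$.

Let $(A,i,B)$ be a triple. If $B\neq\eps$, write $\bw(B)=eU$ and $\ww(B)=eV$, where $e$ is the root of $B$. The darts of $\Delta(A,i,B)$ are those of $A$, those of $B$, and a new dart $p$. We keep all the cycles of $A$ and $B$ except $\bw(A)$, $\bw(B)$ and $\ww(B)$, which are replaced as follows.
\begin{itemize}
\item \textbf{Type I}: $B=\eps$. The root is $p$, with black cycle $(p\,\bw(A))$ and white cycle $(p)$.
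\item \textbf{Type II}: $B\neq\eps$ and $i=\ell(B)+1$. The root is $e$, with black cycle $(e\,U\,p\,\bw(A))$ and white cycle $(e\,p\,V)$.
\item \textbf{Type III}: $i\leq\ell(B)$. Write $U=U'U''$ with $U'$ of length $i-1$. The root is $e$, the new black cycles are $(e\,U'\,\bw(A))$ and $(p\,U'')$, and the new white cycle is $(e\,p\,V)$.
\end{itemize}
Here is the same construction in geometric terms. Suppose first that $A=\eps$. Type I gives a single dart. Type II doubles the root of $B$, creating a digon. Type III slits $B$ open along $e$: the cut starts in the $i$-th corner, passes through the black end, and stops at the white end. In each case $\Delta(\eps,i,B)$ has exactly $i$ corners at the black end of its root. If $A\neq\eps$, we then merge this black node with that of the root of $A$, gluing the last corner of $A$ into the $i$-th corner. In particular, the result is connected and planar.

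The next statement is Tutte's decomposition of bipartite maps \cite{Tut62}, written in our choice of colors and with a particular rooting of the pieces.

\begin{prop}\label{prop:hyper}
The operation $\Delta$ satisfies \eqref{eq:stats} and restricts to a bijection from modern triples to $\cH\setminus\{\eps\}$.
\end{prop}
\begin{proof}
The equalities \eqref{eq:stats} are read on the cycles. The modern triples are those of types I and II, and those of type III with $A=\eps$. Let $H\neq\eps$ have root $e$. If $r(H)=1$, only type I can produce $H$, and $A$ is recovered by deleting $e$ and its white end. Otherwise write $\ww(H)=epV$.

Suppose that $e$ and $p$ have different black ends, with cycles $(eU')$ and $(pU'')$. Only type III can apply, and then $A=\eps$ and $i=\ell(H)$. The darts $e$ and $p$ are consecutive on the boundary of a region. Folding them together across this region merges their black ends and gives a planar hypermap $B$ with $\bw(B)=eU'U''$ and $\ww(B)=eV$. This is the unique $B$ with $H=\Delta(\eps,i,B)$.

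Suppose now that $e$ and $p$ have the same black end, and write $\bw(H)=eUpW$. Only type II can apply. The two darts form a closed curve, with the darts of $W$ on one side and those of $U$ and $V$ on the other. The part of $H$ on the first side meets the curve only at its black node. It is therefore a possibly empty hypermap $A$ with $\bw(A)=W$. Removing it together with $p$ leaves $B$. Again the triple exists and is unique.
\end{proof}

\subsection{Simple triangulations}

Let $\cR$ be the set of planar maps without loops or multiple edges, with all faces of degree $3$, and rooted at an oriented edge $u\to v$. The size is the number of vertices minus $3$, so that $\eps$ is the triangle. We put $\ell=\deg(u)-2$ and $r=\deg(v)-2$. The involution $\rev$ reverses the orientation of the root edge.

We write faces as counterclockwise triples of vertices. The neighbors of $u$ in counterclockwise order are denoted by $x_0=v,x_1,\dots,x_{\ell+1}$, and we set $x_{\ell+2}=v$. We need two operations.
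\begin{itemize}
\item To \tdef{split $u$ at $x_i$}, where $1\leq i\leq\ell+1$, create a vertex $a$, replace $u$ by $a$ in the faces $(u,x_k,x_{k+1})$ with $i\leq k\leq\ell+1$, and add the faces $(u,x_i,a)$ and $(v,u,a)$. The root remains $u\to v$.
\item To \tdef{fill} a face $(s,s',s'')$ with $A\in\cR$, remove from $A$ the face on the right of its root, and glue the remaining disc into $(s,s',s'')$ with the root of $A$ along $s\to s'$.
\end{itemize}
Both operations produce simple triangulations. We define $\Delta(A,i,B)$ by splitting the vertex $u$ of $B$ at $x_i$ and then filling $(u,x_i,a)$ with $A$. A closely related decomposition is used in \cite{Fan18b}.

\begin{prop}\label{prop:tri}
The operation $\Delta$ satisfies \eqref{eq:stats} and is a bijection from triples to $\cR\setminus\{\eps\}$.
\end{prop}
\begin{proof}
After the splitting, $u$ has degree $i+2$ and $v$ has gained one neighbor. The filling adds $|A|$ vertices, of which $\ell(A)$ are adjacent to $u$ and none to $v$. This gives \eqref{eq:stats}.

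Let $C\neq\eps$, so that $\ell=\ell(C)\geq1$, and let $a=x_{\ell+1}$. If $C=\Delta(A,i,B)$, then $i$ is the least positive index for which $x_i$ is adjacent to $a$. Such an index always exists, since $x_\ell$ is adjacent to $a$. The triangle $ux_ia$ bounds a disc that does not contain $v$, and this disc determines $A$. Once the disc is emptied, the only common neighbors of $u$ and $a$ are $v$ and $x_i$. Hence contracting $ua$ and merging the two resulting pairs of parallel edges gives a simple triangulation $B$. These steps invert $\Delta$.
\end{proof}

\subsection{Tamari intervals}

A binary tree is either empty or a node carrying a pair $(S_1,S_2)$ of binary trees. We number its nodes $1,\dots,n$ in infix order, so two trees of the same size have the same set of nodes. By a \emph{child} we always mean a node, never an empty subtree. The \tdef{left arm} consists of the root, its left child, the left child of that node, and so on. The \tdef{right arm} is defined symmetrically.

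In the Tamari lattice, $S\leq T$ if and only if the right subtree of every node is at most as large in $S$ as in $T$ \cite{HT72}. Let $\cI$ be the set of \tdef{intervals}, that is, of pairs $[S,T]$ of trees of the same size with $S\leq T$. We include the empty interval $\eps$. The size is the number of nodes of $S$, the statistic $\ell$ is the number of nodes on the left arm of $S$, and $r$ is the number of nodes on the right arm of $T$. The left-right reflection $\mir$ of binary trees reverses the Tamari order, so it induces an involution $\mir[S,T]=[\mir T,\mir S]$ on $\cI$.

An interval $[S,T]$ is \tdef{synchronized} if the same nodes have a right child in $S$ and in $T$. It is \tdef{modern} if no node has both a right child in $S$ and a left child in $T$, a condition that is visibly invariant under $\mir$. Modern intervals were introduced by Rognerud \cite{Rog18} in terms of interval-posets. He showed that those of size $n$ are in simple bijection with the new intervals of size $n+1$ of \cite{Cha06}.

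Define a grafting operation on binary trees by
\[
S'\triangleright_1 S=(S',S),\qquad S'\triangleright_{i+1}(S_1,S_2)=(S'\triangleright_i S_1,\,S_2).
\]
It inserts a new node, with left subtree $S'$, in position $i$ of the left arm of $S$. For a triple of intervals $(A,i,B)$, with $A=[S_A,T_A]$ and $B=[S_B,T_B]$, we put
\[
\Delta(A,i,B)=[\,S_A\triangleright_i S_B,\ (T_A,T_B)\,].
\]
This is a form of the decomposition in \cite{Cha06,CP15}. We include the short proof.

\begin{prop}\label{prop:int}
The operation $\Delta$ satisfies \eqref{eq:stats} and is a bijection from triples to $\cI\setminus\{\eps\}$. The interval $\Delta(A,i,B)$ is synchronized (resp.\ modern) if and only if $A$, $B$ and the triple are all synchronized (resp.\ modern).
\end{prop}
\begin{proof}
Let $S=S_A\triangleright_i S_B$ and $T=(T_A,T_B)$, assuming for now only that $|S_A|=|T_A|$ and $|S_B|=|T_B|$. The new node has the same number $p$ in both trees. Every other node keeps its right subtree in the lower tree, and both of its subtrees in the upper tree. The right subtree of $p$ in $T$ contains all the nodes after $p$. Hence $S\leq T$ if and only if $S_A\leq T_A$ and $S_B\leq T_B$. The equalities \eqref{eq:stats} follow from the construction.

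Conversely, let $S\leq T$ be non-empty, and let $p$ be the root of $T$. No right subtree contains $p$ in $T$, so none does in $S$. Thus $p$ lies on the left arm of $S$, in some position $i$, and its left subtree consists of all the nodes before $p$. This determines a unique triple with image $[S,T]$.

Finally, $p$ has a left child in $T$ exactly when $A\neq\eps$, a right child in $T$ exactly when $B\neq\eps$, and a right child in $S$ exactly when $i\leq\ell(B)$. The last assertion follows.
\end{proof}

\section{Canonical maps and bijections} \label{sec:bij}

For each class $\mathcal{X}$ among $\cI,\cH,\cR$, Proposition~\ref{prop:trees} and \eqref{eq:stats} give a unique map $\Phi:\cA\to\mathcal{X}$ such that
\[
\Phi(\eps)=\eps,\qquad \Phi(\Delta(A,i,B))=\Delta(\Phi(A),i,\Phi(B)),
\]
and it preserves the size, $\ell$ and $r$. We call it the \tdef{canonical map} and denote it by $\mI$, $\mH$ and $\mR$ respectively. By induction on the size, Propositions~\ref{prop:trees} to~\ref{prop:int} give the following.

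\begin{prop}\label{prop:bij}
The maps $\mI:\cA\to\cI$ and $\mR:\cA\to\cR$ are bijections, and so is the restriction $\mH:\cD\to\cH$. The bijection $\mI$ sends $\cB$ onto the synchronized intervals and $\cD$ onto the modern intervals.
\end{prop}

To compare these maps with those of \cite{Fan18a}, write $A\oplus C$ for the tree obtained by merging the roots of $A$ and $C$, with $A$ on the left. Then $\Delta(A,i,B)=A\oplus\Delta(\eps,i,B)$. The bijection $\mM$ of \cite{Fan18a} from $\cB\setminus\{\eps\}$ to non-separable maps, called $\phi_M^{-1}$ there, is given by three rules.
\begin{itemize}
\item The one-edge tree is sent to the map formed by two parallel edges.
\item For $B\neq\eps$, the map $\mM(\Delta(\eps,i,B))$ is obtained by cutting the root vertex of $\mM(B)$ in two through the root corner. One half keeps $i$ edges, and the other receives the rest, including the old root. A new root edge goes from the first half to the second.
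\item For $A,C\neq\eps$, the map $\mM(A\oplus C)$ is obtained by drawing $\mM(A)$ in the face on the right of the root of $\mM(C)$ and identifying the two root edges.
\end{itemize}
Subtrees are detached from the left in \cite{Fan18a} and from the right here. This makes no difference, since $\oplus$ and its counterparts on maps and on intervals are associative.

\begin{prop}\label{prop:compat}
On $\cB\setminus\{\eps\}$, the map $\mI$ is the canonical bijection of \cite{Fan18a} between $\beta(1,0)$-trees and synchronized intervals. For $C\in\cB\setminus\{\eps\}$, the triangulation $\mR(C)$ is the angular map of $\mM(C)$, with its root oriented from black to white, and with one diagonal added in each region.
\end{prop}
\begin{proof}
Encode binary trees by Dyck words in the letters $\mathsf u,\mathsf d$ through $(S_1,S_2)\mapsto S_1\mathsf uS_2\mathsf d$. The reflection of trees then becomes the involution $\mir$ of \cite{Fan18a}. The interval $\Delta(A,i,B)$ becomes $[S_A\mathsf uP\mathsf dP',\,T_A\mathsf uT_B\mathsf d]$, where $S_B=PP'$ and the Dyck word $P'$ has $i-1$ returns to the axis. This is the concatenation of $A$ with the interval $\Delta_{\mathcal I}(B,i)$ of \cite{Fan18a}, or with $[\mathsf{ud},\mathsf{ud}]$ if $B=\eps$. The first claim follows.

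We prove the second claim by induction, together with the following statement: the only diagonal incident to $u$ is $ux_{\ell+1}$, and it lies in the region of the root edge of $\mM(C)$. For the one-edge tree, $\mR(C)$ is the $4$-cycle $u\,x_1\,x_2\,v$ with the diagonals $ux_2$ and $vx_1$, as required.

Let $C=\Delta(\eps,i,B)$ with $B\neq\eps$. Then $i\leq\ell(B)$, so $uv$ and $ux_i$ are darts of the angular map of $\mM(B)$. Splitting $u$ at $x_i$ therefore cuts the root vertex of $\mM(B)$ through these two corners, and leaves at $u$ the $i$ edges between them. The new quadrangle $u\,x_i\,a\,v$ is the region of the new root edge, and it has the diagonal $ua$. The old diagonal at $u$ moves to $a$. This is the second rule for $\mM$.

Finally, let $C=\Delta(A,i,B)$ with $A\neq\eps$, so that we also fill $(u,x_i,a)$ with $\mR(A)$. The diagonal of the root region of $\mR(A)$ is identified with $ua$, and the two root regions merge into one quadrangle with this diagonal. The white end of the root of $\mR(A)$ is identified with $x_i$, which represents the face on the right of the root of $\mM(\Delta(\eps,i,B))$. This is the third rule.
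\end{proof}

\section{Hypermap duality, root reversal, the mirror and the involution $h$} \label{sec:dual}

We start with a second operation on trees. Let $E,D\in\cA$ and $1\leq j\leq r(E)+1$. Number the nodes of the rightmost path of $E$ from the root, which is the first. The tree $\nabla(E,j,D)$ is obtained by attaching $D$ as a new rightmost subtree of the $j$-th node, giving the root of $D$ the label $1$, and adding $1$ to the labels of nodes $2,\dots,j$ of the path. For each of these nodes, the sum of the labels of the children also increases by $1$, so the result is in $\cA$. We have
\[
\ell(\nabla(E,j,D))=\ell(E)+1,\qquad r(\nabla(E,j,D))=j+r(D).
\]
Looking at the rightmost subtree of the root, we obtain the \tdef{exchange rule}
\begin{align}
\nabla(A,1,D)&=\Delta(A,1,D), \label{eq:ex1}\\
\nabla\big(\Delta(A,i,E),\,j+1,\,D\big)&=\Delta\big(A,\,i+1,\,\nabla(E,j,D)\big), \label{eq:ex2}
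\end{align}
valid for all $A,D,E$, all $1\leq i\leq\ell(E)+1$ and all $1\leq j\leq r(E)+1$.

We define $h:\cA\to\cA$ by
\begin{equation}\label{eq:h}
h(\eps)=\eps,\qquad h(\Delta(A,i,B))=\nabla(h(B),i,h(A)).
\end{equation}
By induction we have $r(h(B))=\ell(B)$, so the right-hand side is always defined.

\begin{prop}\label{prop:h}
On $\cB$, the map $h$ is the involution of Claesson, Kitaev and Steingr\'imsson.
\end{prop}
\begin{proof}
For $E\neq\eps$, let $E\oslash D$ be obtained by replacing the rightmost leaf of $E$ by $D$, whose root gets the label $1$. The involution of \cite{CKS09,CKS13}, also described in \cite[Section~4]{Fan18a}, fixes the one-edge tree and is determined by the rules
\[
h(\Delta(\eps,i,B))=\nabla(h(B),i,\eps),\qquad h(A\oplus C)=h(C)\oslash h(A)\quad(A,C\neq\eps).
\]
Our $h$ fixes the one-edge tree and satisfies the first rule by \eqref{eq:h}. Since $\nabla(E,j,D)=\nabla(E,j,\eps)\oslash D$, it satisfies the second rule when the root of $C$ has one child. The general case follows by induction on the number of children, because $\oplus$ and $\oslash$ are associative.
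\end{proof}

Now let $\mathcal{X}$ be one of $\cI,\cH,\cR$, and let $X\mapsto X^*$ be its involution $\mir$, $\dual$ or $\rev$. In each case we have $\eps^*=\eps$ and $\ell(X^*)=r(X)$ by definition. We may therefore put
\[
\nabla(E,j,D)=\Delta(D^*,j,E^*)^*\qquad\text{for } E,D\in\mathcal{X}\text{ and }1\leq j\leq r(E)+1.
\]
By \eqref{eq:stats} we again have $\ell(\nabla(E,j,D))=\ell(E)+1$, so both sides of \eqref{eq:ex1} and \eqref{eq:ex2} are defined in $\mathcal{X}$.

\begin{lem}\label{lem:crit}
If \eqref{eq:ex1} and \eqref{eq:ex2} hold in $\mathcal{X}$, then the canonical map satisfies $\Phi(h(C))=\Phi(C)^*$ for all $C\in\cA$.
\end{lem}
\begin{proof}
We first show that $\Phi(\nabla(E,j,D))=\nabla(\Phi E,j,\Phi D)$, by induction on $j$. For $j=1$, apply \eqref{eq:ex1} in $\cA$ and in $\mathcal{X}$. For $j\geq2$ we have $r(E)\geq1$, so we can write $E=\Delta(A,i,E')$. Using \eqref{eq:ex2} in $\cA$, the induction hypothesis, and \eqref{eq:ex2} in $\mathcal{X}$, we get
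\[
\Phi(\nabla(E,j,D))=\Delta\big(\Phi A,\,i+1,\,\nabla(\Phi E',j-1,\Phi D)\big)=\nabla(\Phi E,j,\Phi D).
\]
The lemma now follows by induction on the size. It holds for $\eps$, and for $C=\Delta(A,i,B)$ we have
\[
\Phi(h(C))=\nabla\big(\Phi(h(B)),i,\Phi(h(A))\big)=\nabla\big((\Phi B)^*,i,(\Phi A)^*\big)=\Delta(\Phi A,i,\Phi B)^*=\Phi(C)^*.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
The map $h$ is an involution of $\cA$, and on the whole of $\cA$ we have
\[
\mI\circ h=\mir\circ\,\mI,\qquad \mH\circ h=\dual\circ\,\mH,\qquad \mR\circ h=\rev\circ\,\mR .
\]
\end{thm}
\begin{proof}
As $\mI$ is a bijection, the first identity implies that $h$ is an involution. By Lemma~\ref{lem:crit}, it remains to check the exchange rule in each class. Note that \eqref{eq:ex1} is equivalent to $\Delta(A,1,D)^*=\Delta(D^*,1,A^*)$.

\medskip\noindent\textbf{Intervals.} The reflection of the grafting operation is given by $T\triangleleft_1T'=(T,T')$ and $(T_1,T_2)\triangleleft_{j+1}T'=(T_1,\,T_2\triangleleft_jT')$. We have
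\[
\nabla(E,j,D)=[\,(S_E,S_D),\ T_E\triangleleft_jT_D\,].
\]
Both sides of \eqref{eq:ex1} are thus equal to $[(S_A,S_D),(T_A,T_D)]$, and both sides of \eqref{eq:ex2} are equal to
\[
[\,(S_A\triangleright_iS_E,\ S_D),\ (T_A,\ T_E\triangleleft_jT_D)\,].
\]

\medskip\noindent\textbf{Hypermaps.} The hypermap $\Delta(A,1,D)$ has a new root dart $p$ with black cycle $(p\,\bw(A))$ and white cycle $(p\,\ww(D))$, and all the other cycles of $A$ and $D$ are unchanged. For $D=\eps$ this is type I. For $D\neq\eps$ it is type III with $U'$ empty, after exchanging the names of $e$ and $p$. This description is symmetric under duality, which proves \eqref{eq:ex1}.

For \eqref{eq:ex2}, call $q$ the dart created by $\nabla$. Suppose first that $E\neq\eps$, with $\bw(E)=eU$ and $\ww(E)=eV$. When $i\leq\ell(E)$, write $U=U'U''$ with $U'$ of length $i-1$. When $j\leq r(E)$, write $V=V'V''$ with $V'$ of length $j-1$. On a non-empty hypermap, the only effect of $\Delta(A,i,\cdot)$ on white cycles is to insert $p$ just after the root. Dually, the only effect of $\nabla(\cdot,j,D)$ on black cycles is to insert $q$ just after the root. The shifts from $i$ to $i+1$ and from $j$ to $j+1$ compensate for these insertions. Hence both sides of \eqref{eq:ex2} are rooted at $e$, and on both sides the new cycles are
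\[
\text{black: }
\begin{cases}
(e\,q\,U\,p\,\bw(A)) & \text{if } i=\ell(E)+1,\\
(e\,q\,U'\,\bw(A)),\ (p\,U'') & \text{otherwise,}
\end{cases}
\]
\[
\text{white: }
\begin{cases}
(e\,p\,V\,q\,\ww(D)) & \text{if } j=r(E)+1,\\
(e\,p\,V'\,\ww(D)),\ (q\,V'') & \text{otherwise.}
\end{cases}
\]
If $E=\eps$, then $i=j=1$. The left-hand side is rooted at $p$, with black cycle $(p\,q\,\bw(A))$ and white cycle $(p\,q\,\ww(D))$. The right-hand side is the same hypermap with the names $p$ and $q$ exchanged.

\medskip\noindent\textbf{Triangulations.} Splitting the vertex $u$ of $D$ at $b=x_1$ replaces $u$ by $a$ in every face except $(u,v,b)$. Therefore $\Delta(A,1,D)$ is the tetrahedron with faces
\[
(u,v,b),\quad(v,u,a),\quad(u,b,a),\quad(v,a,b),
\]
in which the third face is filled with $A$ and the fourth with $\rev(D)$. Exchanging $u$ with $v$ and $a$ with $b$ gives \eqref{eq:ex1}.

For \eqref{eq:ex2}, let $x_k$ be the neighbors of $u$ in $E$ as before. Let $y_0=u,y_1,\dots,y_{r+1}$ be those of $v$ in counterclockwise order, with $y_{r+2}=u$. The operation $\nabla(\cdot,j,D)$ splits $v$ at $y_j$, creating a vertex $b$, and fills $(v,y_j,b)$ with $\rev(D)$. Splitting $u$ inserts $a$ just before $y_1$ among the neighbors of $v$, so that $y_j$ gets index $j+1$. Symmetrically, splitting $v$ gives $x_i$ the index $i+1$. Thus both sides of \eqref{eq:ex2} split $u$ at $x_i$ and $v$ at $y_j$, in opposite orders.

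The first splitting rewrites the faces $(u,x_k,x_{k+1})$ with $k\geq i$, and the second rewrites the faces $(v,y_k,y_{k+1})$ with $k\geq j$. These two sets of faces are disjoint. Indeed, the only faces of $E$ containing both $u$ and $v$ are $(v,u,y_1)$, which is only in the first set, and $(u,v,x_1)$, which is only in the second. Neither splitting rewrites a face added by the other, so the two commute. Finally, the filled faces $(u,x_i,a)$ and $(v,y_j,b)$ avoid $v$ and $u$ respectively, so each filling commutes with the other splitting. This proves \eqref{eq:ex2}.
\end{proof}

\begin{coro}\label{coro:trinity}
For every $n$, the canonical bijections identify
\begin{enumerate}
\item the duality of rooted planar hypermaps with $n$ darts, the involution $h$ on the trees of $\cD$ with $n$ edges, and the mirror of modern intervals of size $n$;
\item the root reversal of simple triangulations with $n+3$ vertices, the involution $h$ on $\beta(1,1)$-trees with $n$ edges, and the mirror of all Tamari intervals of size $n$.
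\end{enumerate}
\end{coro}
\begin{proof}
Modern intervals are stable under $\mir$, so $\cD$ is stable under $h$. Both statements then follow from Proposition~\ref{prop:bij} and Theorem~\ref{thm:main}.
\end{proof}

\section{$\beta(0,1)$-trees and duality} \label{sec:g}

We first recall the definitions of \cite{CKdM15}. A \tdef{$\beta(0,1)$-tree} is a rooted plane tree with non-negative integer labels, subject to the following conditions, where $s$ is again the sum of the labels of the children. Leaves have label $0$, the root has label $1+s$, and every other node has a label at most $1+s$. The one-node tree $\bullet$ has label $0$. We write $\rt(X)$ for the root label and $|X|$ for the number of edges. A node is \tdef{moderate} if its label is at most $s$. A node of the rightmost path is \tdef{open} if it is a leaf, or if its rightmost child is moderate and not a leaf. The number of open nodes is $\op(X)$, with the convention $\op(\bullet)=0$. There are three operations.
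\begin{itemize}
\item For $k\geq1$, the tree $\rho(X_1,\dots,X_k)$ has a root labeled $1$ with subtrees $X_1,\dots,X_k$, whose roots are relabeled $0$.
\item Let $\rt(X)=1$ and $1\leq i\leq\op(Y)$. Let $x$ be the $i$-th open node of $Y$ from the root. Let $y$ be the rightmost child of $x$, or $x$ itself if $x$ is a leaf. To form $\mu_i(X,Y)$, add $1$ to the labels on the path from the root of $Y$ to $y$, then attach the subtrees of the root of $X$ to $x$, on the right. Also $\mu_1(X,\bullet)=X$.
\item Let $\op(X)=1$ and $1\leq j\leq\rt(Y)$. To form $\nu_j(X,Y)$, replace the rightmost leaf of $X$ by $Y$, keeping the label $0$ at that node, then add $j-1$ to the labels on the path from the root to that node. Also $\nu_1(X,\bullet)=X$.
\end{itemize}
By \cite{CKdM15}, every tree other than $\bullet$ can be written uniquely as $\mu_i(\rho(X_1,\dots,X_k),Y)$, and the following rules define a size-preserving involution $g$:
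\begin{gather*}
g(\bullet)=\bullet,\qquad g(\mu_i(X,Y))=\nu_i(g(X),g(Y)),\\
g(\rho(X_1,\dots,X_k))=\mu_1\big(\rho(g(X_{k-1}),\dots,g(X_1),\bullet),\ g(X_k)\big).
\end{gather*}

We now rewrite these rules. Let $L=(X_1,\dots,X_k)$ be a possibly empty \tdef{list} of $\beta(0,1)$-trees. Its \tdef{weight} is $1+\sum_{s}(1+|X_s|)$, and we put $L^*=(g(X_k),\dots,g(X_1))$. Define
\begin{align*}
\Delta_L(A,i,B)&=\mu_i(\rho(L,A),B) &&\text{for } 1\leq i\leq\max(1,\op(B)),\\
\nabla_L(E,j,D)&=\nu_j(\Delta_L(\bullet,1,D),E) &&\text{for } 1\leq j\leq\max(1,\rt(E)).
\end{align*}
Every tree other than $\bullet$ is then uniquely of the form $\Delta_L(A,i,B)$. Its size is $|A|+|B|$ plus the weight of $L$, and
\begin{equation}\label{eq:g}
g(\Delta_L(A,i,B))=\nabla_{L^*}(g(B),i,g(A)).
\end{equation}
The identities of the next lemma are close to those used in \cite{CKdM15}. In our notation they take the form of \eqref{eq:stats} and of the exchange rule.

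\begin{lem}\label{lem:g}
We have $\op(\Delta_L(A,i,B))=\op(A)+i$ and $\rt(\Delta_L(A,i,B))=\rt(B)+1$. Moreover, $\nabla_L(A,1,D)=\Delta_L(A,1,D)$, and for $1\leq i\leq\op(E)$ and $1\leq j\leq\rt(E)$,
\[
\nabla_L\big(\Delta_K(A,i,E),\,j+1,\,D\big)=\Delta_K\big(A,\,i+1,\,\nabla_L(E,j,D)\big).
\]
\end{lem}
\begin{proof}
The formula for $\rt$ is immediate. Adding the same number to the labels of a node and of one of its children does not change whether the node is moderate. If the node $x$ in the definition of $\mu_i$ is a leaf, it becomes an internal node that is not moderate. So in all cases $\mu_i(X,Y)$ has $i-1$ open nodes strictly above $x$, followed by those of $X$. As $\op(\rho(L,A))=\op(A)+1$, the formula for $\op$ follows. In particular $\op(\Delta_L(\bullet,1,D))=1$, so $\nabla_L$ is well defined.

Both $\nabla_L(A,1,D)$ and $\Delta_L(A,1,D)$ are obtained from $\Delta_L(\bullet,1,D)$ by replacing its rightmost leaf by $A$, with root label $0$.

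Put $X=\rho(K,A)$ and $X'=\Delta_L(\bullet,1,D)$. The last identity then reads
\[
\nu_{j+1}(X',\mu_i(X,E))=\mu_{i+1}(X,\nu_j(X',E)).
\]
In $\nu_j(X',E)$, the root of $E$ is an internal node with label $j-1\leq\rt(E)-1$, so it is moderate. The open nodes of this tree are therefore the parent of that node, followed by the open nodes of $E$. Hence both sides attach the subtrees of $X$ to the $i$-th open node of $E$, and they modify the labels of the non-root nodes of $E$ in the same way. On both sides the root of $E$ gets the label $j$, and the labels of its ancestors exceed those in $X'$ by $j$.
\end{proof}

Define the \tdef{skeleton} $\sk(X)\in\cA$ and the \tdef{decoration} $\dec(X)$, which is a sequence of lists, by
\[
\sk(\Delta_L(A,i,B))=\Delta(\sk A,i,\sk B),\qquad \dec(\Delta_L(A,i,B))=(\dec A,\,L,\,\dec B),
\]
where sequences are concatenated. The tree $\bullet$ has skeleton $\eps$ and empty decoration. By Lemma~\ref{lem:g} and induction, $\ell(\sk X)=\op(X)$, so the skeleton is well defined.

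\begin{thm}\label{thm:skeleton}
The map $X\mapsto(\sk X,\dec X)$ is a bijection from $\beta(0,1)$-trees to pairs formed by a $\beta(1,0)$-tree with $m\geq0$ edges and a sequence $(L_1,\dots,L_m)$ of lists. The size of $X$ is the total weight of the lists, and
\[
\sk(g(X))=h(\sk X),\qquad \dec(g(X))=(L_m^*,\dots,L_1^*).
\]
\end{thm}
\begin{proof}
The condition $1\leq i\leq\max(1,\op(B))$ says exactly that $(\sk A,i,\sk B)$ is a synchronized triple. Bijectivity and the formula for the size thus follow by induction from Proposition~\ref{prop:trees}.

Next we claim that $\nabla_L(E,j,D)$ has skeleton $\nabla(\sk E,j,\sk D)$ and decoration $(\dec E,L,\dec D)$. For $j=1$ this follows from Lemma~\ref{lem:g} and \eqref{eq:ex1}. For $j\geq2$, write $E=\Delta_K(A,i,E')$. Then $\rt(E')\geq j-1\geq1$, so $E'\neq\bullet$ and $i\leq\op(E')$. Lemma~\ref{lem:g} gives
\[
\nabla_L(E,j,D)=\Delta_K\big(A,\,i+1,\,\nabla_L(E',j-1,D)\big),
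\]
and the claim follows from \eqref{eq:ex2} by induction on $j$. Comparing \eqref{eq:g} with \eqref{eq:h}, we obtain the formulas for $g(X)$ by induction on the size.
\end{proof}

By \cite{Fan18a}, a non-trivial skeleton may be replaced by a non-separable map, and $h$ by duality. A $\beta(0,1)$-tree is then a recursive arrangement of non-separable maps, and $g$ dualizes each of them while reversing the order of the arrangement.

To count fixed points we need two known formulas. There are $\frac{3\cdot2^{n-1}(2n)!}{n!\,(n+2)!}$ $\beta(0,1)$-trees with $n\geq1$ edges \cite{Tut63,CS03}. For $k\geq1$, the involution $h$ has $\frac1k\binom{3k-2}{k-1}$ fixed points among the $\beta(1,0)$-trees with $2k-1$ edges, and none among those with $2k$ edges \cite{KdM14}.

\begin{thm}[conjectured in \cite{CKdM15}]\label{thm:fixed}
Let $n\geq2$ and $k=\lfloor n/2\rfloor$. The number of $\beta(0,1)$-trees with $n$ nodes that are fixed by $g$ is
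\[
\frac{2^{k-1}}{k+1}\binom{2k}{k}.
\]
\end{thm}
\begin{proof}
Let $w=w(t)$ be the power series defined by $w=t(1+2w)^2$. By Lagrange inversion,
\[
[t^k]\,w=\frac{2^{k-1}}{k+1}\binom{2k}{k},\qquad [t^k]\,(w-w^2)=\frac{3\cdot2^{k-1}(2k)!}{k!\,(k+2)!}\qquad(k\geq1).
\]
Thus $f=1+w-w^2$ counts $\beta(0,1)$-trees by edges, and lists are counted by weight by
\[
c=\frac{t}{1-tf}=\frac{w}{(1+2w)^2-w(1+w-w^2)}=\frac{w}{(1+w)^3}.
\]
Applying Lagrange inversion to $w=c(1+w)^3$, we get
\begin{equation}\label{eq:lagr}
\sum_{k\geq1}\frac1k\binom{3k-2}{k-1}c^k=\frac{w}{1+w}.
\end{equation}

Let $G(z)$ count the fixed points of $g$ other than $\bullet$ by edges, and set $t=z^2$. A list with $L=L^*$ consists of an arbitrary first half, its reversed image under $g$, and possibly a middle entry fixed by $g$. Such lists are therefore counted by
\[
\frac{z\,\big(1+z(1+G)\big)}{1-tf}=c\,(z^{-1}+1+G).
\]
By Theorem~\ref{thm:skeleton}, a fixed point $X\neq\bullet$ amounts to a fixed point of $h$ with $2k-1$ edges for some $k\geq1$, arbitrary lists $L_1,\dots,L_{k-1}$ whose weights count twice, and a list $L_k=L_k^*$. With \eqref{eq:lagr}, this gives
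\[
G=\frac{w}{1+w}\,(z^{-1}+1+G),\qquad\text{hence}\qquad G=(1+z^{-1})\,w(z^2).
\]
So the numbers of fixed points with $2k-1$ edges and with $2k$ edges are both equal to $[t^k]\,w$.
\end{proof}

Although $\beta(0,1)$-trees and hypermaps are equinumerous, no size-preserving bijection can turn $g$ into hypermap duality, or into the mirror on a family of undecorated intervals. Indeed, $g$ has four fixed points with three edges, whereas only three Tamari intervals of size $3$ are fixed by $\mir$, and only two of them are modern.

\section{Transfer of degrees} \label{sec:stats}

An interval $[S,T]$ of size $n$ gives three partitions of its set of nodes $\{1,\dots,n\}$. The \tdef{left branches} of $S$ are the connected components of the graph that joins each node to its left child in $S$. The \tdef{right branches} of $T$ are defined symmetrically. The \tdef{clusters} are the components of the graph formed by the remaining edges, which joins each node to its right child in $S$ and to its left child in $T$.

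\begin{thm}\label{thm:degrees}
Let $C\in\cA$ and $\mI(C)=[S,T]$. The vertices, faces and hyperedges of $\mH(C)$ are in bijection with the left branches of $S$, the right branches of $T$ and the clusters of $[S,T]$ respectively. Under these bijections, degrees are equal to numbers of nodes.
\end{thm}
\begin{proof}
We use induction on the size, adding three statements for $C\neq\eps$.
\begin{enumerate}
\item[(a)] The black and white ends of the root correspond to the left arm of $S$ and the right arm of $T$.
\item[(b)] The hyperedge containing the $k$-th corner corresponds to the cluster of the $k$-th node of the left arm of $S$.
\item[(c)] The root of $T$ lies in the cluster of the last node of the left arm of $S$.
\end{enumerate}
There is nothing to prove for $\eps$. Let $C=\Delta(A,i,B)$. We use the letters $A,B$ also for their images under $\mH$ and $\mI$. Let $p$ be the root of $T$, and let $s_1,\dots,s_{\ell(B)}$ be the left arm of $S_B$.

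\smallskip\noindent\textbf{Faces.} The right arm of $T$ is that of $T_B$ with $p$ added, and all other right branches are unchanged. Likewise, the white cycle of the root has one more dart than in $B$, and all other white cycles are unchanged.

\smallskip\noindent\textbf{Vertices.} The left arms of $S_A$ and $S_B$ are replaced by the left arm of $S$ and, if $i\leq\ell(B)$, by the branch $s_i,\dots,s_{\ell(B)}$. The left arm of $S$ consists of $s_1,\dots,s_{i-1},p$ followed by the left arm of $S_A$. These branches have $i+\ell(A)$ and $\ell(B)-i+1$ nodes. These numbers are the lengths of the black cycle of the root and, in type III, of the cycle $(pU'')$. All other left branches and black cycles are unchanged. We also obtain (a).

\smallskip\noindent\textbf{Hyperedges.} The graph defining the clusters consists of the graphs of $A$ and $B$ and of the node $p$. This node is joined to $s_i$ if $i\leq\ell(B)$, and to the root of $T_A$ if $A\neq\eps$. By (b) and (c), the clusters absorbed by that of $p$ thus correspond to the hyperedge of the $i$-th corner of $B$, if $i\leq\ell(B)$, and to the hyperedge of the last corner of $A$, if $A\neq\eps$.

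On the side of hypermaps, consider the region containing the $i$-th corner of $\Delta(\eps,i,B)$. In types I and II it is a new region of boundary length $2$. In type III it is the region of the $i$-th corner of $B$, with its boundary lengthened by the two sides of the slit. Gluing $A$ then merges it with the region of the last corner of $A$, and the boundary lengths add up. All other regions keep their lengths. We match the resulting hyperedge with the cluster of $p$. The degree of the former and the cardinality of the latter are both $1$ plus the sum of the degrees of the absorbed hyperedges.

The corners of $\Delta(A,i,B)$ are, in order, the first $i-1$ corners of $B$, a corner of this new hyperedge, and the corners of $A$. Comparing with the left arm of $S$ gives (b). If $A=\eps$, then $p$ is the last node of the left arm. Otherwise $p$ is joined to the root of $T_A$, and we apply (c) to $A$. In both cases (c) holds.
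\end{proof}

We can now state the trinity for ordinary planar maps, where loops, bridges and cut vertices are all allowed.

\begin{coro}\label{coro:maps}
For $n\geq1$, the map $\mH\circ\mI^{-1}$ is a bijection from the Tamari intervals $[S,T]$ of size $2n$ whose clusters all have two nodes to the rooted planar maps with $n$ edges. It sends the mirror to map duality. The cardinalities of the left branches of $S$ become the vertex degrees, and those of the right branches of $T$ become the face degrees.
\end{coro}
\begin{proof}
A right child has a larger number than its parent, and a left child a smaller one. A node with a right child in $S$ and a left child in $T$ therefore lies in a cluster of at least three nodes. Hence the intervals in question are modern, and we apply Corollary~\ref{coro:trinity} and Theorem~\ref{thm:degrees} to angular maps.
\end{proof}

For example, the map formed by two parallel edges gives the following interval. In $S$, the root $4$ has left child $1$, whose right child $3$ has left child $2$. In $T$, the root $1$ has right child $4$, whose left child $2$ has right child $3$. The left branches of $S$ and the right branches of $T$ are both $\{1,4\},\{2,3\}$, and the clusters are $\{1,3\},\{2,4\}$. Like the map, this interval is self-dual.

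Chapoton and Fusy observed that three integer statistics on new intervals have a symmetric joint distribution, and Fang \cite{Fan21} explained this through the numbers of vertices, faces and hyperedges. Theorem~\ref{thm:degrees} gives such a symmetry for whole integer partitions.

\begin{coro}
Let $\lambda_1,\lambda_2,\lambda_3$ be partitions of $n$. Consider the modern intervals $[S,T]$ of size $n$ in which the left branches of $S$, the right branches of $T$ and the clusters have cardinalities given by $\lambda_1$, $\lambda_2$ and $\lambda_3$ respectively. Their number is the number of rooted planar hypermaps with these vertex, face and hyperedge degrees. In particular, it is invariant under all permutations of $\lambda_1,\lambda_2,\lambda_3$.
\end{coro}
\begin{proof}
The first statement follows from Proposition~\ref{prop:bij} and Theorem~\ref{thm:degrees}. The black and white cycles of a hypermap define two permutations $\pi_1,\pi_2$ of its darts, and the hyperedge degrees are the cycle lengths of $\pi_3=(\pi_1\pi_2)^{-1}$. Planar hypermaps correspond to the transitive pairs for which $\pi_1,\pi_2,\pi_3$ have $n+2$ cycles in total. Replacing $(\pi_1,\pi_2)$ by $(\pi_2,\pi_1)$ or by $(\pi_2,\pi_3)$, with the same root, is a bijection on this set. These two bijections generate all permutations of the three cycle types.
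\end{proof}

\end{document}
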